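\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\numberwithin{equation}{section}

\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\osc}{\operatorname{osc}}

\title{Metacompactness of function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study metacompactness of the spaces $C_p(X)$ and of Banach spaces in their weak topology. First we show that $C_p(K)$ is metacompact for every linearly ordered compact space $K$. This gives a negative answer, in ZFC, to the problem of Arhangel'skii and Tkachuk whether a metacompact space $C_p(X)$ must be Lindel\"of. In particular: (a) For the double arrow space $\IA$, the space $C_p(\IA)$ is hereditarily metacompact and not Lindel\"of. (b) If $K$ is compact and $C_p(K)$ is metacompact, then the extent of $C_p(K)$ and the tightness of $K$ can be arbitrarily large. Next we prove that $C_p(K)^\w$ is metacompact whenever $K$ is a continuous image of a product of compact lines and compacta with a retractional skeleton. This covers all dyadic, all monotonically normal and all Valdivia compacta. We also show that every Banach space with a projectional skeleton is weakly metacompact.
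\end{abstract}

\maketitle

\section{Introduction}

Covering properties form one of the oldest topics in the theory of function spaces. For Tychonoff spaces, the ones which concern us are related as follows:
\[
\mbox{Lindel\"of} \Longrightarrow \mbox{paracompact} \Longrightarrow \mbox{metacompact} \Longrightarrow \mbox{$\sigma$-metacompact} \Longrightarrow \mbox{meta-Lindel\"of}.
\]
Here a space is {\em metacompact} ({\em $\sigma$-metacompact}, {\em meta-Lindel\"of}) if each of its open covers has a point-finite (respectively, $\sigma$-point-finite, point-countable) open refinement.

For a Tychonoff space $X$, the symbol $C_p(X)$ stands for the space $C(X)$ of continuous real functions on $X$ with the topology $\tau_p$ of pointwise convergence. If $K$ is compact, $C(K)$ also carries the supremum norm. A real Banach space $E$ with its weak topology is denoted by $E_w$.

Since $C_p(X)$ has countable cellularity, it is paracompact only if it is Lindel\"of. By a theorem of Reznichenko, a normal space $C_p(X)$ is collectionwise normal (see \cite{Arh}), so a normal metacompact $C_p(X)$ is Lindel\"of as well. The following problem goes back to Arhangel'skii, and it is the subject of Tkachuk's chapter \cite{Tk} in {\em Open Problems in Topology II}:
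\begin{center}
{\em Must a metacompact space $C_p(X)$ be Lindel\"of? What if $X$ is compact?}
\end{center}
As far as we know, both questions have remained open.

Much more is known about the two weaker properties in the diagram. Dow, Junnila and Pelant \cite{DJP1} proved that $C_p(K)$ is hereditarily meta-Lindel\"of if $K$ is a compact space of weight at most $\w_1$, that it is hereditarily $\sigma$-metacompact if $K$ is the one-point compactification of a tree, and that $C_p(\beta\w_1)$ is not meta-Lindel\"of. They continued this study in \cite{DJP2} by means of point-finite expansions of networks. The result closest to ours is due to Junnila \cite{Jun}: $C_p(K)$ is hereditarily $\sigma$-metacompact for every supercompact $K$. It applies in particular to {\em compact lines}, that is, to linearly ordered spaces which are compact in the order topology. These theorems give countably many point-finite families, and the difficulty is to replace them with a single one. We do this in Section \ref{sec:lines}, where we prove

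\begin{theorem} \label{t:lines}
The space $C_p(K)$ is metacompact for every compact line $K$. If $K$ is also separable, then $C_p(K)$ is perfect and hereditarily metacompact.
\end{theorem}

As usual, a space is {\em perfect} if its closed subsets are $G_\delta$-sets. Nakhmanson showed that, for a compact line $K$, the space $C_p(K)$ is Lindel\"of only if $K$ is metrizable (see \cite[Chapter IV]{Arh}). Thus every nonmetrizable compact line solves the problem in the negative. Recall also Asanov's theorem: if $C_p(X)$ is Lindel\"of, then $X$ has countable tightness (see \cite[Chapter I]{Arh}). The next corollary shows that metacompactness does not retain this consequence either.

\begin{corollary} \label{c:examples}
\begin{itemize}
\item[{\rm (i)}] If $\IA$ is the double arrow space, then $C_p(\IA)$ is hereditarily metacompact and has a closed discrete subset of size $\mathfrak c$. So it is not Lindel\"of.
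\item[{\rm (ii)}] For every regular uncountable cardinal $\kappa$ there is a compact space $K$ of tightness $\kappa$ such that $C_p(K)$ is metacompact and has a closed discrete subset of size $\kappa$.
\item[{\rm (iii)}] The space $C_p([0,\w_1])$ is metacompact but not realcompact.
\end{itemize}
\end{corollary}

The main idea resembles an argument in the paper of Gabriyelyan, Greb\'{\i}k, K\c{a}kol and Zdomskyy on the Ascoli property \cite[Section 3]{GGKZ}, which in turn builds on Pol \cite{Pol}. There one defines open subsets of a function space whose members are forced to oscillate between prescribed points. The Ascoli theorem then shows that a compact set of functions meets only finitely many of these open sets. In \cite{GGKZ} one such family serves as an obstruction to the Ascoli property. Here we attach an open set of this kind to {\em every} function, and a similar equicontinuity argument produces point-finite refinements of arbitrary covers.

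In Section \ref{sec:proj} we apply this argument to the Banach space valued functions on ordinal intervals which arise from transfinite sequences of projections. This leads to our main result. The definitions of retractional and projectional skeletons are recalled in that section.

\begin{theorem} \label{t:main}
Let $K$ be a continuous image of a product $\prod_{i\in I}K_i$, where $I$ is any set and each $K_i$ is a compact line or a compact space with a retractional skeleton. Then:
\begin{itemize}
\item[{\rm (i)}] every open cover of $C_p(K)$ has an open refinement $\V$ such that each norm compact set meets only finitely many members of $\V$;
\item[{\rm (ii)}] the spaces $C_p(K)$, $C_p(K)^\w$ and $C(K)_w$ are metacompact;
\item[{\rm (iii)}] if $K$ is separable, then $C_p(K)^\w$ is perfect and hereditarily metacompact.
\end{itemize}
\end{theorem}

Compact groups are dyadic by the Ivanovskii--Kuz'minov theorem (see \cite[Section 4.1]{ArT}). Monotonically normal compacta are continuous images of compact lines by Rudin's theorem \cite{Rud}, and Valdivia compacta have retractional skeletons by \cite{KM}. Hence Theorem \ref{t:main} yields

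\begin{corollary} \label{c:classes}
The space $C_p(K)$ is metacompact if $K$ is a dyadic compactum (for instance, a compact group), a monotonically normal compactum, or a continuous image of a Valdivia compactum.
\end{corollary}

For locally compact groups we obtain a characterization.

\begin{corollary} \label{c:groups}
If $G$ is a locally compact group, then $C_p(G)$ is metacompact if and only if $G$ is $\sigma$-compact.
\end{corollary}

Our last theorem concerns weak topologies. It applies to all Plichko spaces, since they have projectional skeletons \cite{Kub}.

\begin{theorem} \label{t:Banach}
If $E$ is a closed subspace of a Banach space with a projectional skeleton, then $E_w$ is metacompact.
\end{theorem}

Some of our tools originate in renorming theory. The control of a function on a compact line through its oscillation on finitely many intervals was used to construct pointwise Kadec norms by Haydon, Jayne, Namioka and Rogers \cite{HJNR}. Burke, Kubi\'s and Todor\v{c}evi\'c \cite{BKT} extended their theorem to products, treating finite products first and then transfinite sequences of projections. We proceed in the same order, but we use no renorming theorem.

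\section{Metacompactness of $C_p(K)$ for compact lines} \label{sec:lines}

Throughout, $n$ denotes a positive integer. For $g\in C(K)$, a finite $T\subset K$ and $\e>0$, put
\[
[g,T,\e]:=\{f\in C(K): |f(t)-g(t)|<\e \mbox{ for each } t\in T\}.
\]
If $g$ takes values in a normed space and $J$ is a subset of its domain, then $\osc(g,J)$ is the diameter of $g[J]$.

By a {\em pair} $(Z,\tau)$ we mean a complete metric space $Z$ with a topology $\tau$ which is coarser than the metric topology. When we speak of a pair, the words compact, closed and locally finite refer to the metric unless they carry the prefix $\tau$.

For $A\subset Z$, let $\chi(A)\in[0,\infty]$ be the Kuratowski measure of noncompactness of $A$. It is the infimum of all $r>0$ such that $A$ is a finite union of sets of diameter at most $r$. We use the following elementary facts without comment. We have $\chi(A\cup B)=\max\{\chi(A),\chi(B)\}$. If $\chi(A)=0$, then by completeness every sequence in $A$ has a subsequence which converges in $Z$. If each point of $A$ is within distance $r$ of some point of $B$, then $\chi(A)\leq\chi(B)+2r$. In a Banach space, $\chi(A+B)\leq\chi(A)+\chi(B)$.

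An {\em assignment} on $(Z,\tau)$ is a map $N$ which gives to each $g\in Z$ a $\tau$-open set $N(g)\ni g$. For $C\subset Z$ we write
\[
N^{-1}[C]:=\{g\in Z: N(g)\cap C\neq\emptyset\}.
\]
We call $N$ {\em $\e$-fine} if $\chi(N^{-1}[C])\leq\e$ for every compact $C\subset Z$. We shall work with the following property of a pair:
\begin{itemize}
\item[$(\sharp)$] For every $\e>0$ there is an $\e$-fine assignment on $(Z,\tau)$.
\end{itemize}
It may be viewed as a metric strengthening of Hodel's notion of a $\beta$-space (see \cite{Gru}).

Clearly $(\sharp)$ passes to closed subspaces of $Z$, and to all topologies between $\tau$ and the metric topology. If $(\sharp)$ holds, then by taking finite intersections we get $1/n$-fine assignments $N_n$ with $N_{n+1}(g)\subset N_n(g)$ for all $g$ and $n$. We call $(N_n)$ a {\em fine sequence}.

\begin{lemma} \label{l:expansion}
Let $(Z,\tau)$ have property $(\sharp)$, and let $\{A_i:i\in I\}$ be a locally finite family in $Z$. Then there are $\tau$-open sets $W_i\supset A_i$ such that $\{i\in I: W_i\cap C\neq\emptyset\}$ is finite for each compact $C\subset Z$.
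\end{lemma}

\begin{proof}
Fix a fine sequence $(N_n)$. For $g\in Z$ choose $n(g)$ so large that the closed ball of radius $2/n(g)$ around $g$ meets $A_i$ for only finitely many $i$. Set
\[
W_i:=\bigcup\{N_{n(g)}(g): g\in A_i\}.
\]
Suppose that a compact set $C$ meets $W_{i_k}$ for pairwise distinct indices $i_k$, $k\in\w$. Pick $g_k\in A_{i_k}$ with $N_{n(g_k)}(g_k)\cap C\neq\emptyset$. After passing to a subsequence, one of two cases occurs.

{\em Case 1. There is $n$ such that $n(g_k)=n$ for all $k$.} All the points $g_k$ lie in $N_n^{-1}[C]$, which is a finite union of sets of diameter at most $2/n$. One of these sets contains $g_k$ for infinitely many $k$. The closed ball of radius $2/n$ around such a point $g_k$ meets $A_i$ for infinitely many $i$. This contradicts the choice of $n(g_k)$.

{\em Case 2. We have $n(g_k)\to\infty$.} For each $n$, the set $N_n^{-1}[C]$ contains $g_k$ for all but finitely many $k$. Hence $\chi(\{g_k:k\in\w\})=0$, and a subsequence of $(g_k)$ converges. The family $\{A_i:i\in I\}$ is not locally finite at its limit, a contradiction.
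\end{proof}

\begin{proposition} \label{p:meta}
Let $(Z,\tau)$ have property $(\sharp)$.
\begin{itemize}
\item[{\rm (i)}] Every $\tau$-open cover of $Z$ has a $\tau$-open refinement $\V$ such that each compact set meets only finitely many members of $\V$. In particular, $(Z,\tau)$ is metacompact.
\item[{\rm (ii)}] If $\tau$ contains a metrizable topology, then $(Z,\tau)$ is perfect and hereditarily metacompact.
\end{itemize}
\end{proposition}

\begin{proof}
(i) A $\tau$-open cover $\U$ is also open in the metric topology. By Stone's theorem \cite[4.4.1]{Eng} it has a locally finite refinement $\{A_i:i\in I\}$. Choose $U_i\in\U$ with $A_i\subset U_i$, and take the sets $W_i$ from Lemma \ref{l:expansion}. Then $\V:=\{W_i\cap U_i:i\in I\}$ works.

\smallskip
(ii) Let $\rho$ be a metric on $Z$ whose open balls $B_\rho(g,r)$ are $\tau$-open, and let $(N_n)$ be a fine sequence. For a $\tau$-closed set $F$, consider the $\tau$-open sets
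\[
O_n:=\bigcup\{N_n(g)\cap B_\rho(g,1/n): g\in F\}\supset F .
\]
If $f\in\bigcap_n O_n$, there are $g_n\in F\cap N_n^{-1}[\{f\}]$ with $\rho(g_n,f)<1/n$. As in Case 2 above, a subsequence of $(g_n)$ converges in the complete metric to some $g\in F$. It also converges to $g$ with respect to $\rho$, so $f=g\in F$. Thus $F=\bigcap_n O_n$, and $(Z,\tau)$ is perfect.

To prove hereditary metacompactness it suffices to consider a $\tau$-open subspace $U$ and a $\tau$-open cover $\U$ of $U$. Write $U=\bigcup_n F_n$, where $\emptyset=F_0\subset F_1\subset\cdots$ are $\tau$-closed. Applying (i) to $\U\cup\{Z\setminus F_n\}$, we get a point-finite family $\V_n$ of $\tau$-open sets which covers $F_n$ and whose members are contained in members of $\U$. Then $\{V\setminus F_{n-1}: V\in\V_n,\ n\geq1\}$ is a point-finite $\tau$-open cover of $U$ which refines $\U$.
\end{proof}

\begin{lemma} \label{l:countable}
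If the pairs $(Z_n,\tau_n)$ have property $(\sharp)$, then so does $\prod_n Z_n$ with the product of the topologies $\tau_n$ and the complete metric $d(f,g)=\max_n\min\{d_n(f_n,g_n),1/n\}$, where $d_n$ is the metric of $Z_n$.
\end{lemma}

\begin{proof}
Given $\e>0$, take $m\geq1/\e$ and $\e$-fine assignments $N^n$ on $Z_n$. Put $N(g):=\prod_{n\leq m}N^n(g_n)\times\prod_{n>m}Z_n$. If $C$ is compact and $C_n$ is its projection to $Z_n$, then
\[
N^{-1}[C]\subset\prod_{n\leq m}(N^n)^{-1}[C_n]\times\prod_{n>m}Z_n .
\]
Hence $\chi(N^{-1}[C])\leq\e$.
\end{proof}

Denote by $\KK$ the class of all compact spaces $K$ for which the pair $(C(K),\tau_p)$, with the norm metric, has property $(\sharp)$. To verify $(\sharp)$ we need a quantitative form of the Ascoli theorem. For $B\subset C(K)$, we say that a finite cover $\J$ of $K$ is an {\em $r$-cover for $B$} if $\osc(g,J)\leq r$ for all $g\in B$ and $J\in\J$.

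\begin{lemma} \label{l:Ascoli}
Let $K$ be compact, $B\subset C(K)$ and $r>0$.
\begin{itemize}
\item[{\rm (i)}] If $B$ is bounded and there is an $r$-cover for $B$, then $\chi(B)\leq 2r$.
\item[{\rm (ii)}] If $\chi(B)<r$, then $B$ is bounded and there is a $3r$-cover for $B$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Pick a point $x_J$ in each nonempty member $J$ of the cover. For $\eta>0$, split $B$ into finitely many sets on each of which all the maps $g\mapsto g(x_J)$ vary by at most $\eta$. These sets have diameter at most $2r+\eta$.

(ii) There are finitely many functions $h_i$ such that every $g\in B$ is within distance $r$ of one of them. So $B$ is bounded, and any $r$-cover for the finite set of the $h_i$ is a $3r$-cover for $B$.
\end{proof}

The next proposition is the heart of the section. Its proof shows that a function $g$ has a pointwise neighborhood all of whose members oscillate, on every interval, almost as much as $g$ does.

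\begin{proposition} \label{p:lines}
Every compact line $K$ belongs to $\KK$.
\end{proposition}

\begin{proof}
Fix $\e>0$ and $g\in C(K)$. Each point of $K$ has a neighborhood of the form $[a,b]$ on which the oscillation of $g$ is at most $\e$. Choose a finite cover $\J_g$ of $K$ by such closed intervals, let $T_g$ be the set of their endpoints, and put
\[
N(g):=[g,T_g,\e].
\]
We claim that every $f\in N(g)$ satisfies
\begin{equation} \label{e:osc}
\|g\|\leq\|f\|+2\e \quad\mbox{and}\quad |g(x)-g(y)|\leq\osc(f,[x,y])+4\e \ \mbox{ for all } x<y .
\end{equation}
The first inequality is clear. For the second one, take $[a,b],[a',b']\in\J_g$ with $x\in[a,b]$ and $y\in[a',b']$. If $y\leq b$ or $a'\leq x$, then one of these two intervals contains both $x$ and $y$, and so $|g(x)-g(y)|\leq\e$. Otherwise both $b$ and $a'$ belong to $[x,y]\cap T_g$, and
\[
|g(x)-g(y)|\leq |g(b)-g(a')|+2\e\leq |f(b)-f(a')|+4\e\leq\osc(f,[x,y])+4\e .
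\]

Now let $C\subset C(K)$ be norm compact. Then $C$ is bounded and equicontinuous, so there is an $\e$-cover $\J$ for $C$ consisting of intervals. Each $g\in N^{-1}[C]$ satisfies (\ref{e:osc}) with some $f\in C$. Therefore $N^{-1}[C]$ is bounded and $\J$ is a $5\e$-cover for it. By Lemma \ref{l:Ascoli}(i), the assignment $N$ is $10\e$-fine.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lines}]
Combine Propositions \ref{p:lines} and \ref{p:meta}. For the second assertion, note that pointwise convergence on a countable dense subset of $K$ defines a metrizable topology contained in $\tau_p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:examples}]
For a compact line $K$, let $D$ be the set of all nonconstant nondecreasing continuous functions from $K$ to $\{0,1\}$. Equivalently, $D$ consists of the nondecreasing $\{0,1\}$-valued $g\in C(K)$ with $g(\min K)=0$ and $g(\max K)=1$. So $D$ is closed in $C_p(K)$. For $g\in D$, the points $a=\max g^{-1}(0)$ and $b=\min g^{-1}(1)$ are adjacent, and $D\cap[g,\{a,b\},1]=\{g\}$. Conversely, every pair of adjacent points arises in this way. Thus $D$ is a closed discrete set which is in bijection with the set of pairs of adjacent points of $K$.

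The double arrow space is a separable compact line with $\mathfrak c$ such pairs. The compact line $[0,\kappa]$ has $\kappa$ such pairs and has tightness $\kappa$. Hence (i) and (ii) follow from Theorem \ref{t:lines}.

For (iii), recall from \cite[Section II.4]{Arh} that $C_p(X)$ is realcompact if and only if every real function on $X$ which agrees on each countable set with some member of $C(X)$ is continuous. The characteristic function of $\{\w_1\}$ shows that this fails for $X=[0,\w_1]$.
\end{proof}

We close the section with two stability properties of $\KK$.

\begin{proposition} \label{p:stable}
The class $\KK$ is closed under continuous images and finite products.
\end{proposition}

\begin{proof}
If $q:K\to L$ is a continuous surjection of compact spaces, then $h\mapsto h\circ q$ is an isometry and a $\tau_p$-homeomorphism of $C(L)$ onto a closed subspace of $C(K)$. So $K\in\KK$ implies $L\in\KK$.

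Now let $K,L\in\KK$, and fix $\e$-fine assignments $N_K$ on $C(K)$ and $N_L$ on $C(L)$. For $g\in C(K\times L)$ write $g_x:=g(x,\cdot)\in C(L)$ and $g^y:=g(\cdot,y)\in C(K)$. The maps $(g,x)\mapsto g_x$ and $(g,y)\mapsto g^y$ are continuous for the norm topologies. Hence there are finite sets $S_g\subset K$ and $T_g\subset L$ such that every $g_x$ is within distance $\e$ of some $g_s$ with $s\in S_g$, and every $g^y$ is within distance $\e$ of some $g^t$ with $t\in T_g$. Define a $\tau_p$-open neighborhood of $g$ by
\[
N(g):=\{f: f_s\in N_L(g_s)\mbox{ for } s\in S_g, \mbox{ and } f^t\in N_K(g^t)\mbox{ for } t\in T_g\}.
\]

Let $C\subset C(K\times L)$ be norm compact. Then $C_L:=\{f_x:f\in C,\ x\in K\}$ is norm compact. If $g\in N^{-1}[C]$, then $g_s\in N_L^{-1}[C_L]$ for all $s\in S_g$. Consequently, the set
\[
B_L:=\{g_x: g\in N^{-1}[C],\ x\in K\}
\]
satisfies $\chi(B_L)\leq3\e<4\e$. By Lemma \ref{l:Ascoli}(ii), $B_L$ is bounded and there is a $12\e$-cover $\J_L$ of $L$ for $B_L$. In the same way we get a $12\e$-cover $\J_K$ of $K$ for the set of all $g^y$ with $g\in N^{-1}[C]$ and $y\in L$. So $N^{-1}[C]$ is bounded, and the sets $J\times J'$ with $J\in\J_K$ and $J'\in\J_L$ form a $24\e$-cover for it. By Lemma \ref{l:Ascoli}(i), $N$ is $48\e$-fine.
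\end{proof}

\begin{corollary} \label{c:separable}
\begin{itemize}
\item[{\rm (i)}] If $K$ is any compact space and $Y$ is a norm separable closed subspace of $C(K)$, then $(Y,\tau_p)$ has property $(\sharp)$.
\item[{\rm (ii)}] Every separable Banach space with its weak topology has property $(\sharp)$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) A countable dense subset of $Y$ defines a continuous map $q$ of $K$ onto a metrizable compactum $L$, and $Y\subset\{h\circ q:h\in C(L)\}$. The space $L$ is a continuous image of the Cantor set, which is a compact line. Hence $L\in\KK$, and (i) follows.

(ii) Apply (i) to the canonical isometric embedding of the space into $C(K)$, where $K$ is the dual unit ball with the weak$^*$ topology.
\end{proof}

\section{Metacompactness of spaces with many projections} \label{sec:proj}

We call a vector topology $\tau$ on a Banach space $E$ {\em admissible} if it is coarser than the norm topology and the closed unit ball is $\tau$-closed. The norm is then $\tau$-lower semicontinuous. The weak topology is admissible, and so is $\tau_p$ on $C(K)$. All results of this section rest on the following proposition.

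\begin{proposition} \label{p:decomposition}
Let $\tau$ be an admissible topology on a Banach space $E$, let $\mu$ be an ordinal, and let $P_\alpha:E\to E$, $\alpha\leq\mu$, be bounded linear operators which are $\tau$-to-$\tau$ continuous. Assume that:
\begin{itemize}
\item[{\rm (a)}] $P_0=0$ and $P_\mu$ is the identity;
\item[{\rm (b)}] for each $g\in E$, the map $\hat g:[0,\mu]\to E$ given by $\hat g(\alpha):=P_\alpha g$ is norm continuous;
\item[{\rm (c)}] for each $\alpha<\mu$, the range of $Q_\alpha:=P_{\alpha+1}-P_\alpha$ lies in a closed subspace $E_\alpha$ such that $(E_\alpha,\tau)$ has property $(\sharp)$.
\end{itemize}
Then $(E,\tau)$ has property $(\sharp)$.
\end{proposition}

\begin{proof}
By (b) and the Banach--Steinhaus theorem, $\sup_\alpha\|P_\alpha\|<\infty$. Hence the family $\{\hat f:f\in C\}$ is equicontinuous for every compact $C\subset E$. Given $\eta>0$, it follows that there is a partition of $[0,\mu]$ into intervals
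\[
[a_0,b_0],\dots,[a_p,b_p], \quad\mbox{where } a_0=0,\ a_{j+1}=b_j+1 \mbox{ and } b_p=\mu,
\]
on each of which every $\hat f$ with $f\in C$ has oscillation at most $\eta$. (Choose the intervals from the top down. The process stops because a decreasing sequence of ordinals is finite.) We call it an {\em $\eta$-partition for $C$}. Note that the set
\begin{equation} \label{e:H}
H(C,\eta):=\{\alpha<\mu: \|Q_\alpha f\|>\eta\mbox{ for some } f\in C\}
\end{equation}
is contained in $\{b_0,\dots,b_{p-1}\}$, so it is finite.

For each $\alpha<\mu$ fix a fine sequence $(N_{\alpha,n})_n$ on $(E_\alpha,\tau)$, and put
\[
V_{\alpha,n}(g):=\{f\in E: Q_\alpha f\in N_{\alpha,n}(Q_\alpha g)\}.
\]
This is a $\tau$-open neighborhood of $g$. For a compact $C\subset E$, set $B_{\alpha,n}(C):=N_{\alpha,n}^{-1}[Q_\alpha C]$. These sets decrease as $n$ grows, $\chi(B_{\alpha,n}(C))\leq1/n$, and
\begin{equation} \label{e:B}
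Q_\alpha g\in B_{\alpha,n}(C) \quad\mbox{whenever } V_{\alpha,n}(g)\cap C\neq\emptyset .
\end{equation}

For $g\in E$ and $n\geq1$ fix a $1/n$-partition $\J_{g,n}$ for $\{g\}$, and let $T$ be the set of endpoints of its intervals. Let $M_n(g)$ consist of all $f\in E$ such that
\begin{itemize}
\item $f\in V_{\alpha,n}(g)$ for all $\alpha\in T\setminus\{\mu\}$, and
\item $\|P_\beta f-P_\alpha f\|>\|P_\beta g-P_\alpha g\|-1/n$ for all $\alpha,\beta\in T$.
\end{itemize}
Since $\tau$ is admissible, $M_n(g)$ is a $\tau$-open neighborhood of $g$. We have the following analogue of (\ref{e:osc}):
\begin{equation} \label{e:osc2}
\|P_\beta g-P_\alpha g\|\leq\osc(\hat f,[\alpha,\beta])+3/n \quad\mbox{for } f\in M_n(g)\mbox{ and }\alpha<\beta\leq\mu .
\end{equation}
This is clear if $\alpha$ and $\beta$ lie in the same member of $\J_{g,n}$. Otherwise $\alpha\in[a_i,b_i]$ and $\beta\in[a_j,b_j]$ with $i<j$. Then $\alpha\leq b_i<a_j\leq\beta$ and
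\[
\|P_\beta g-P_\alpha g\|\leq\|P_{a_j}g-P_{b_i}g\|+2/n<\|P_{a_j}f-P_{b_i}f\|+3/n ,
\]
which proves (\ref{e:osc2}).

\begin{claim} \label{cl:compact}
If $C$ is compact, $n_k\to\infty$ and $g_k\in M_{n_k}^{-1}[C]$ for all $k\in\w$, then $\chi(\{g_k:k\in\w\})=0$.
\end{claim}

\begin{proof}
Put $A_\beta:=\{P_\beta g_k:k\in\w\}$. We show by induction on $\beta\leq\mu$ that $\chi(A_\beta)=0$. This is trivial for $\beta=0$, and for $\beta=\mu$ it is the claim.

{\em Case 1. Assume that $\beta=\alpha+1$.} If $\alpha$ and $\alpha+1$ lie in the same member of $\J_{g_k,n_k}$, then $\|Q_\alpha g_k\|\leq1/n_k$. If not, $\alpha$ is an endpoint of a member of this partition, and $Q_\alpha g_k\in B_{\alpha,n_k}(C)$ by (\ref{e:B}). So for every $n$ and all but finitely many $k$, the vector $Q_\alpha g_k$ lies in $B_{\alpha,n}(C)$ or in the closed ball of radius $1/n$ around $0$. Hence $\chi(\{Q_\alpha g_k:k\in\w\})=0$. As $P_\beta=P_\alpha+Q_\alpha$ and $\chi(A_\alpha)=0$, we get $\chi(A_\beta)=0$.

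{\em Case 2. Assume that $\beta$ is a limit ordinal.} Let $\eta>0$. By equicontinuity there is $\alpha<\beta$ such that $\osc(\hat f,[\alpha,\beta])\leq\eta$ for all $f\in C$. By (\ref{e:osc2}) we have $\|P_\beta g_k-P_\alpha g_k\|\leq2\eta$ for all but finitely many $k$. Thus $\chi(A_\beta)\leq\chi(A_\alpha)+4\eta=4\eta$, and $\eta$ was arbitrary.
\end{proof}

We return to the proposition. For every $g\in E$ and $\beta\leq\mu$, the vector $P_\beta g$ lies in the norm closure of the set of all sums $\sum_{\alpha\in F}Q_\alpha g$, where $F\subset[0,\beta)$ is finite. This standard fact (cf.\ \cite[Section 4]{BKT}) follows by induction on $\beta$: at a successor step we add one term, and at a limit step we use (b).

Fix $\e>0$. For $g\in E$ choose a finite set $F(g)\subset[0,\mu)$ with
\[
\Big\|g-\sum_{\alpha\in F(g)}Q_\alpha g\Big\|<\e .
\]
After removing the zero terms, we can choose $n(g)\geq1$ such that $|F(g)|\leq n(g)$ and $\|Q_\alpha g\|>1/n(g)$ for all $\alpha\in F(g)$. For each $n$ take an integer $m(n)\geq n/\e$. Writing $n=n(g)$, define
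\[
N(g):=M_n(g)\cap\bigcap_{\alpha\in F(g)}\{f\in V_{\alpha,m(n)}(g): \|Q_\alpha f\|>1/n\}.
\]
This is a $\tau$-open neighborhood of $g$. We show that $N$ is $8\e$-fine.

Let $C$ be compact, and put $G_n:=\{g\in N^{-1}[C]: n(g)=n\}$. If $g\in G_n$, then $F(g)$ is a subset of the finite set $H(C,1/n)$ defined in (\ref{e:H}). By (\ref{e:B}), $g$ is within distance $\e$ of a point of
\[
\bigcup\Big\{\sum_{\alpha\in F}B_{\alpha,m(n)}(C): F\subset H(C,1/n),\ |F|\leq n\Big\},
\]
where the empty sum is $\{0\}$. This is a finite union of sets whose measure of noncompactness is at most $n/m(n)\leq\e$. Therefore $\chi(G_n)\leq3\e$ for every $n$.

Suppose that $N^{-1}[C]$ contains a sequence $(g_k)$ with $\|g_k-g_l\|>4\e$ for $k\neq l$. Each $G_n$ contains only finitely many of its terms, so $n(g_k)\to\infty$. Since $N(g_k)\subset M_{n(g_k)}(g_k)$, this contradicts Claim \ref{cl:compact}. Hence $N^{-1}[C]$ is covered by finitely many closed balls of radius $4\e$, and $\chi(N^{-1}[C])\leq8\e$.
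\end{proof}

\begin{corollary} \label{c:products}
The class $\KK$ is closed under arbitrary products.
\end{corollary}

\begin{proof}
Let $K=\prod_{\xi<\mu}K_\xi$, where the spaces $K_\xi\in\KK$ are nonempty. We argue by induction on the ordinal $\mu$. The case $\mu=0$ is trivial, and Proposition \ref{p:stable} gives the successor step.

Let $\mu$ be a limit ordinal. Fix $z\in K$, and let $r_\alpha:K\to K$ be the map which replaces the coordinates with index $\xi\geq\alpha$ by those of $z$. Put $P_0:=0$ and $P_\alpha g:=g\circ r_\alpha$ for $0<\alpha\leq\mu$. These operators are $\tau_p$-continuous and have norm at most one. If $g$ depends on finitely many coordinates, then $\alpha\mapsto P_\alpha g$ is locally constant. Such functions are norm dense in $C(K)$ by the Stone--Weierstrass theorem, so condition (b) of Proposition \ref{p:decomposition} holds. The range of $P_{\alpha+1}-P_\alpha$ lies in the canonical copy of $C(\prod_{\xi<\alpha+1}K_\xi)$. Since $\alpha+1<\mu$, the inductive hypothesis gives (c). Thus $K\in\KK$.
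\end{proof}

Following Kubi\'s \cite{Kub}, a {\em projectional skeleton} in a Banach space $E$ is a family $\{P_s:s\in\Gamma\}$ of bounded projections, indexed by a directed partially ordered set, such that:
\begin{itemize}
\item[(1)] each $P_sE$ is separable, and $E=\bigcup_{s\in\Gamma}P_sE$;
\item[(2)] $P_sP_t=P_tP_s=P_s$ whenever $s\leq t$;
\item[(3)] every increasing sequence $(s_n)$ in $\Gamma$ has a supremum $t$, and $P_tE$ is the closure of $\bigcup_nP_{s_n}E$.
\end{itemize}
It is proved in \cite[Section 4]{Kub} that some cofinal part of every skeleton is a skeleton with $\sup_s\|P_s\|<\infty$. We always assume this bound.

We recall how the skeleton extends to directed sets. In the situation of (3), uniform boundedness gives $P_{s_n}g=P_{s_n}P_tg\to P_tg$ for all $g\in E$. Let $T\subset\Gamma$ be nonempty and directed. The net $(P_sg)_{s\in T}$ is Cauchy, for otherwise we could find $\eta>0$ and an increasing sequence $(s_n)$ in $T$ with $\|P_{s_{n+1}}g-P_{s_n}g\|\geq\eta$ for all $n$. Denote its limit by $P_Tg$. Then $P_T$ is a projection onto
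\[
E_T:=\overline{\bigcup\{P_sE:s\in T\}},
\]
its norm is at most $\sup_s\|P_s\|$, and $P_SP_T=P_S$ for every nonempty directed $S\subset T$.

\begin{lemma} \label{l:skeleton}
Let $\tau$ be an admissible topology on a Banach space $E$ with a projectional skeleton. Assume that all the projections $P_T$ are $\tau$-to-$\tau$ continuous, and that $(Y,\tau)$ has property $(\sharp)$ for each separable closed subspace $Y$ of $E$. Then $(E,\tau)$ has property $(\sharp)$.
\end{lemma}

\begin{proof}
Since $E=E_\Gamma$, it is enough to prove by induction on $|T|$ that $(E_T,\tau)$ has $(\sharp)$ for every nonempty directed $T\subset\Gamma$. If $T$ is countable, then $E_T$ is separable and there is nothing to prove.

Let $T=\{t_\xi:\xi<\kappa\}$, where $\kappa=|T|$ is uncountable. Fix a function $u:T\times T\to T$ which selects an upper bound of each pair. For $0<\alpha\leq\kappa$, let $T_\alpha$ be the smallest set which contains $\{t_\xi:\xi<\alpha\}$ and is closed under $u$. The sets $T_\alpha$ are directed and form an increasing chain which is continuous at limit ordinals. Moreover, $T_\kappa=T$ and $|T_\alpha|<\kappa$ for $\alpha<\kappa$.

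On $E_T$ consider the operators $R_0:=0$ and $R_\alpha:=P_{T_\alpha}|_{E_T}$ for $0<\alpha\leq\kappa$. They satisfy condition (a) of Proposition \ref{p:decomposition}. If $\beta\leq\kappa$ is a limit ordinal, then $\bigcup_{0<\alpha<\beta}E_{T_\alpha}$ is dense in $E_{T_\beta}$. By uniform boundedness, $R_\alpha g=R_\alpha R_\beta g\to R_\beta g$ as $\alpha$ increases to $\beta$. This is (b). The range of $R_{\alpha+1}-R_\alpha$ lies in $E_{T_{\alpha+1}}$, so the inductive hypothesis gives (c). Hence $(E_T,\tau)$ has $(\sharp)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Banach}]
Bounded operators are weakly continuous. So, by Corollary \ref{c:separable}(ii) and Lemma \ref{l:skeleton}, a Banach space with a projectional skeleton has property $(\sharp)$ for the weak topology. This property passes to closed subspaces, and Proposition \ref{p:meta} applies.
\end{proof}

A {\em retractional skeleton} in a compact space $K$ is a family $\{r_s:s\in\Gamma\}$ of retractions of $K$ onto metrizable subspaces, indexed by a directed partially ordered set, with the following properties (see \cite{KM,Kub}):
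\begin{itemize}
\item $r_s\circ r_t=r_t\circ r_s=r_s$ whenever $s\leq t$;
\item every increasing sequence $(s_n)$ in $\Gamma$ has a supremum $t$, and $r_{s_n}\to r_t$ pointwise;
\item the net $(r_s)_{s\in\Gamma}$ converges pointwise to the identity.
\end{itemize}
The only fact we need is that the operators $P_sg:=g\circ r_s$ then form a projectional skeleton in $C(K)$; see \cite{Kub}.

\begin{proposition} \label{p:retractional}
Every compact space $K$ with a retractional skeleton belongs to $\KK$.
\end{proposition}

\begin{proof}
The operators $P_sg=g\circ r_s$ are multiplicative and preserve the constant functions. Hence the same is true of each $P_T$. For $x\in K$, the functional $g\mapsto(P_Tg)(x)$ is therefore nonzero and multiplicative, so it is the evaluation at a point of $K$. Thus $P_T$ is $\tau_p$-continuous. Now apply Corollary \ref{c:separable}(i) and Lemma \ref{l:skeleton}.
\end{proof}

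We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{t:main}]
Each $K_i$ belongs to $\KK$ by Proposition \ref{p:lines} or Proposition \ref{p:retractional}. So $K\in\KK$ by Corollary \ref{c:products} and Proposition \ref{p:stable}. The weak topology of $C(K)$ lies between $\tau_p$ and the norm topology, so it has property $(\sharp)$ too. By Lemma \ref{l:countable}, so does $C_p(K)^\w$. Hence (i) and (ii) follow from Proposition \ref{p:meta}(i). If $K$ is separable, then the topology of $C_p(K)^\w$ contains a metrizable one, and (iii) follows from Proposition \ref{p:meta}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:groups}]
The group $G$ is homeomorphic to $\IR^d\times K\times D$, where $d\in\w$, $K$ is a compact group and $D$ is discrete; see \cite{CM}.

If $G$ is $\sigma$-compact, then $D$ is the union of an increasing sequence of nonempty finite sets $D_n$. The compact sets $K_n:=[-n,n]^d\times K\times D_n$ are dyadic, so they belong to $\KK$. Their interiors cover $G$. Hence the restriction maps embed $C_p(G)$ as a closed subspace of $\prod_nC_p(K_n)$. This product is metacompact by Lemma \ref{l:countable} and Proposition \ref{p:meta}, and therefore so is $C_p(G)$.

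If $G$ is not $\sigma$-compact, then $D$ is uncountable, and $G$ splits into $\w_1$ nonempty clopen sets. The functions which are constant on each of these sets form a closed copy of $\IR^{\w_1}$ in $C_p(G)$. The space $\IR^{\w_1}$ is separable and not Lindel\"of. In a separable space every point-finite family of open sets is countable, so $\IR^{\w_1}$ is not metacompact. Thus $C_p(G)$ is not metacompact.
\end{proof}

Theorem \ref{t:main} cannot be extended to all compact spaces, because $C_p(\beta\w_1)$ is not even meta-Lindel\"of \cite{DJP1}. On the other hand, every compact space embeds into a Tychonoff cube $K$, and for such $K$ the space $C_p(K)$ is metacompact. So the metacompactness of $C_p(K)$ imposes no restriction on the compact subspaces of $K$.

Our argument does not reach all the spaces covered by Junnila's theorem \cite{Jun}, which suggests the following

\begin{question}
Is $C_p(K)$ metacompact for every supercompact space $K$?
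\end{question}

We also do not know whether property $(\sharp)$ is necessary.

\begin{question}
Let $K$ be a compact space such that $C_p(K)^\w$ is metacompact. Does $K$ belong to $\KK$?
\end{question}

\end{document}
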